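\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{{\bf g}}
\newcommand{\DF}{\mathrm{DF}_{\T}}

\begin{document}
\title[Extremal classes on projective bundles]{Extremal K\"ahler classes and the relative Yau--Tian--Donaldson conjecture on projective bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a holomorphic vector bundle over a compact complex curve of genus at least $2$. We give a sufficient and a necessary condition for every K\"ahler class on $\PP(E)$ to be extremal; the two coincide in rank $3$. We deduce the relative Yau--Tian--Donaldson conjecture for all polarizations of $\PP(E)$, outside finitely many Harder--Narasimhan types in each genus and rank. We also show that its analogue for K\"ahler classes fails in rank $3$.
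\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a holomorphic vector bundle of rank $n\ge2$ over a compact complex curve $C$ of genus $\g\ge 2$, and let $M=\PP(E)$. We list the slopes of the Harder--Narasimhan quotients of $E$, each repeated according to its rank, as $\mu_1\le\dots\le\mu_n$. Up to scale, the K\"ahler classes of $M$ are
$$\Omega_c=2\pi\big(c_1(\cO(1)_{\PP(E)})+c\,c_1(\cO(1)_C)\big),\qquad c>\mu_n,$$
and the polarizations correspond to rational $c$. A class is called \emph{extremal} if it contains an extremal K\"ahler metric. Relative K-polystability is meant in the sense of Sz\'ekelyhidi \cite{Sz}, for normal test configurations compatible with a maximal torus. Our starting point is the theorem of Apostolov and Keller.

\begin{thm}\label{t:AK}\cite[Theorem 2]{AK} The following are equivalent:
\begin{enumerate}
\item[\rm(a)] some K\"ahler class of $M$ is extremal;
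\item[\rm(b)] some polarization of $M$ is relatively K-polystable;
\item[\rm(c)] $E$ is a direct sum of stable bundles.
\end{enumerate}
\end{thm}

The metrics behind this theorem lie in $\Omega_c$ for $c\gg0$, and two questions about the other classes are discussed in \cite{AK}. The first concerns the conditions
\begin{enumerate}
\item[(d)] every K\"ahler class of $M$ is extremal;
\item[(e)] every polarization of $M$ is relatively K-polystable.
\end{enumerate}
They do not follow from (c) in general \cite{ACGT08,ACGT11}. The second question is the following.

\begin{conj}\label{c:YTD}\cite[Conjecture 2]{AK} A polarization $\cL$ of $M$ is relatively K-polystable if and only if $2\pi c_1(\cL)$ is extremal.
\end{conj}

The ``if'' part holds on any polarized manifold \cite{SS}. The converse is proved in \cite{AK} when $E$ has at most two indecomposable summands, is polystable or violates (c), and when $c\gg0$. Existence has since been characterized by stronger, uniform notions of stability: in general by Boucksom--Jonsson \cite{BJ} and Trusiani \cite{Tr}, and on $\PP(E)$, through convex functions on a simplex, by Jubert \cite{Ju} and Jubert--Yin \cite{JY} (see also \cite{Ju2}). These results do not decide Conjecture~\ref{c:YTD}. For general polarized manifolds the corresponding statement is false, by an example of Liu \cite{Liu} (see also \cite{TZ}).

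If $E$ is polystable, every class contains a metric of constant scalar curvature. If $E$ is not semistable, we put $\gamma_i=\mu_n-\mu_i$, so that $\gamma_1\ge\dots\ge\gamma_n=0$, and we define, with $\Gamma=\sum_i\gamma_i$,
$$G_-(E)=\max\Big\{\frac{2\sqrt{\gamma_1\gamma_2}}{n-1},\ \frac{\Gamma(\Gamma-\gamma_1)}{2\gamma_1}\Big\},\qquad G_+(E)=\sum_{i<j}\sqrt{\gamma_i\gamma_j}.$$
Our main result extends Theorem~\ref{t:AK} to the whole K\"ahler cone.

\begin{thm}\label{t:main} Suppose that $E$ is not semistable.
\begin{enumerate}
\item If $\g-1\le G_-(E)$, the five conditions {\rm(a)--(e)} are equivalent.
\item If $\g-1>G_+(E)$, both {\rm(d)} and {\rm(e)} fail.
\end{enumerate}
Moreover, $G_-(E)=G_+(E)$ if $E$ has rank $3$ or has only two distinct slopes.
\end{thm}

For instance, let $L_1,L_2,L_3$ be line bundles of degrees $d_1\le d_2\le d_3$, not all equal. Then every K\"ahler class on $\PP(L_1\oplus L_2\oplus L_3)$ is extremal if and only if
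$$(\g-1)^2\le(d_3-d_1)(d_3-d_2).$$
The closest earlier results are the treatment of two slopes by the Calabi ansatz in \cite{ACGT08}, and Jubert's proof of (d) for sums of three line bundles over an elliptic curve \cite{Ju}.

\begin{cor}\label{cor}
Conjecture~\ref{c:YTD} holds for every polarization of $\PP(E)$ if $E$ has at most two distinct slopes, or if
$$\mu_n-\mu_1\ge\tfrac1{16}(n-1)^4(\g-1)^2.$$
Thus, in each genus and rank, it holds for all but finitely many Harder--Narasimhan types, counted up to tensoring with a line bundle. For $\g=2$ and $n=3$ it holds without exception.
\end{cor}

It is suggested in \cite[Section 1]{AK} that the remaining cases may require a stronger notion, either uniform stability or the \emph{K\"ahler} relative K-polystability of Dervan \cite{De}. The first works, by \cite{JY}. We show that the second does not characterize the extremal classes of $\PP(E)$.

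\begin{thm}\label{t:kahler}
There are integers $d_1<d_2<d_3$ and a set of genera of density one with the following property. For every curve of such a genus and all line bundles $L_i$ of degrees $d_i$ on it, $\PP(L_1\oplus L_2\oplus L_3)$ has a K\"ahler class which is K\"ahler relatively K-polystable but not extremal.
\end{thm}

\begin{rem}
We do not settle Conjecture~\ref{c:YTD} for the finitely many types left out by Corollary~\ref{cor}. The classes constructed for Theorem~\ref{t:kahler} are irrational for almost all $\g$, so they do not refute it. They do show that a proof in these cases would have to use the rationality of the class.
\end{rem}

We prove stability by writing the Donaldson--Futaki invariant of a convex function as the integral of its Hessian against a non-negative tensor. This method goes back to Donaldson \cite{Do}, and it was applied to projective bundles in \cite{ACGT11,Ju}. The new ingredients are a closed formula for a representing tensor in every rank (Proposition~\ref{p:formula}), and two inequalities for convex functions (Lemma~\ref{l:N}) which correct this tensor when it is not positive.

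Section~\ref{s:prel} reduces our questions to convex functions on a simplex. Theorem~\ref{t:main} and Corollary~\ref{cor} are proved in Section~\ref{s:main}, and Theorem~\ref{t:kahler} in Section~\ref{s:kahler}. Some computations are deferred to the appendix (Section~\ref{s:app}).

\section{Preliminaries}\label{s:prel}

In view of Theorem~\ref{t:AK}, we assume unless otherwise stated that $E=\bigoplus_m U_m$ with each $U_m$ stable. Scalar multiplication on the summands gives a maximal torus $\T$ of the reduced automorphism group of $M$.

\subsection{The functional on the simplex}
Let $\Delta=\{x\in\R^n_{\ge0}:\sum x_i=1\}$. We normalize the Lebesgue measures $dx$ and $d\sigma$ so that $\Delta$ has mass $1/(n-1)!$ and each facet has mass $1/(n-2)!$. We identify a vector $v\in\R^n$ with the linear form $v(x)=\sum v_ix_i$, and we put
$$\ell_i=c-\mu_i,\qquad s_i=\sqrt{\ell_i},\qquad \Lambda=\textstyle\sum_i\ell_i .$$
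For $G\in\R$ and $f$ continuous on $\Delta$, let
\begin{equation}\label{e:F}
\cF_G(f)=\int_{\partial\Delta}\ell f\,d\sigma-\int_\Delta(A\ell+2G)f\,dx,\qquad \cF=\cF_{\g-1},
\end{equation}
where $A$ is the unique affine function for which $\cF_G$ vanishes on affine functions. If $E$ is not semistable, this is defined and continuous in $c$ on $[\mu_n,\infty)$.

The indices $1,\dots,n$ fall into blocks, one for each $U_m$. We call a function \emph{basic} if it depends only on the sums of the $x_i$ over the blocks. By symmetry, $A$ is basic. For a basic convex function $f$, let $\|f\|$ be the infimum of $\int_\Delta(f-\lambda)\,dx$ over the basic affine functions $\lambda\le f$.

\begin{thm}\label{t:JY}\cite[Theorem A]{JY} The class $\Omega_c$ is extremal if and only if there is $\varepsilon>0$ such that $\cF(f)\ge\varepsilon\|f\|$ for all basic continuous convex functions $f$.
\end{thm}

For sums of line bundles this is due to \cite{Ju}. In \cite{JY} it is stated on the simplex of block sums $X_m$. To compare the two statements, let $r_m=\operatorname{rk}U_m$. Then $dx$ pushes forward to $p\,dX$ with $p=\prod_m X_m^{r_m-1}/(r_m-1)!$, and the facets belonging to a block with $r_m\ge2$ together push forward to $r_m(r_m-1)X_m^{-1}p\,dX$. So the functional of \cite{JY} is a constant multiple of $\cF$. The norm there carries the extra weight $\ell>0$, which is immaterial. By uniform approximation, it suffices to test functions that are smooth on $\Delta$.

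\subsection{Test configurations}
Let $c$ be rational and $k$ large and divisible. A weight space of $\T$ in $H^0(M,\cL^k)$ has the form
$$R_\beta=H^0\Big(C,\bigotimes_m S^{\beta_m}U_m^*\otimes\cO(kc)_C\Big),\qquad \textstyle\sum\beta_m=k.$$
The bundle here is semistable of large slope. Hence
$$\dim R_\beta=\sum_x\big(k\ell(x)+1-\g\big),$$
where $x$ runs over the points of $\Delta_k=\Delta\cap k^{-1}\Z^n$ with block sums $\beta/k$. For a continuous piecewise polynomial function $\phi$ we have, as in \cite{Do},
\begin{equation}\label{e:EM}
\sum_{x\in\Delta_k}\phi(x)=k^{n-1}\int_\Delta\phi\,dx+\frac{k^{n-2}}2\int_{\partial\Delta}\phi\,d\sigma+O(k^{n-3}).
\end{equation}

Consider a $\T$-compatible test configuration. Suppose that its total weight on $R_\beta$ is $-\sum_x\big(k^2\ell(x)f(x)+O(k)\big)$ for some continuous $f$, and write the sum of all its weights as $-k^{n+1}\int_\Delta\ell f\,dx-bk^n+O(k^{n-1})$. Then its relative Donaldson--Futaki invariant is
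\begin{equation}\label{e:DF}
\DF=b-\frac12\int_\Delta A\ell f\,dx .
\end{equation}
Indeed, by definition $b-\DF$ is the leading term of the trace pairing of the action with a fixed infinitesimal generator of $\T$, lifted to $\cL$. So it equals $\int_\Delta A'\ell f\,dx$ for a fixed basic affine function $A'$. As $\DF$ vanishes on product configurations, \eqref{e:EM} gives $A'=A/2$.

The next lemma is the usual toric construction; compare \cite{Do,JY}.

\begin{lemma}\label{l:tc}
Let $c$ be rational. If $\cF(f)\le0$ for a basic, rational, piecewise affine convex function $f$ which is not affine, then $(M,\cL)$ is not relatively K-polystable.
\end{lemma}

\begin{proof}
After scaling, $f$ is a maximum of integral linear forms in the block sums. The algebra $\bigoplus_{t\ge f(\beta)}R_\beta z^t$ is the part of the normal domain $(\bigoplus R_\beta)[z^{\pm1}]$ with degrees in a rational polyhedral cone. It is therefore normal and finitely generated. It defines a $\T$-compatible test configuration with weight $-f(\beta)$ on $R_\beta$. The central fibre is reducible, so this is not a product configuration. By \eqref{e:EM} and \eqref{e:DF}, $2\DF=\cF(f)$.
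\end{proof}

\subsection{Quadratic forms and Hessians}
We extend functions on $\Delta$ to $\R^n_{\ge0}$ by homogeneity of degree one. For a quadratic form $H=\sum H_{ij}(x)u_iu_j$ with polynomial coefficients, and for smooth $f$, we set
$$[H](f)=\int_\Delta\sum_{i,j}H_{ij}\,\partial_i\partial_jf\,dx .$$
If $f$ is convex, its Hessian at $x$ is positive semi-definite and annihilates $x$. It is thus a sum of tensors $u\otimes u$ with $u(x)=0$. We only evaluate forms on such $u$, and we write
$$\xi_i=x_iu_i,\qquad |u|^2=\textstyle\sum_i x_iu_i^2,\qquad\text{so that }\sum_i\xi_i=0 .$$
If $H\ge0$ for all such $x$ and $u$, then $[H]\ge0$ on convex functions. The Cauchy--Schwarz inequality gives
\begin{equation}\label{e:CS}
\ell(x)|u|^2\ge\Big(\sum_i s_i|\xi_i|\Big)^2 .
\end{equation}

\section{Proof of Theorem~\ref{t:main} and Corollary~\ref{cor}}\label{s:main}

\subsection{Computing the relative Donaldson--Futaki invariant}

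\begin{prop}\label{p:formula}
Define $\psi\in\R^n$ and $\kappa\in\R$ by
\begin{equation}\label{e:psi}
\psi_i=\frac{\kappa\,\ell_i}{\Lambda+2\ell_i},\qquad \sum_i\psi_i(\Lambda+\ell_i)=2(\Lambda+G).
\end{equation}
Then $\cF_G=[H_G]$, where
$$H_G=\ell(x)|u|^2-\ell(\xi)\psi(\xi).$$
\end{prop}

\begin{proof}
By \eqref{e:A1} and \eqref{e:A2} in the appendix, $[H_G](f)=\int_{\partial\Delta}\ell f\,d\sigma-\int_\Delta wf\,dx$. Modulo the product of $\ell$ with an affine function,
$$w\equiv-2\Lambda-(n+1)\sum_i\psi_i(\Lambda+2\ell_i)x_i+\sum_i\psi_i(\Lambda+\ell_i).$$
The middle sum is $\kappa\ell(x)$, so $w\equiv2G$. Since $[H_G]$ vanishes on affine functions, it equals $\cF_G$.
\end{proof}

If a linear form $u$ changes sign on $\Delta$, we call $u_+=\max(u,0)$ a \emph{crease}. Its Hessian is $\delta(u(x))\,u\otimes u$. By smoothing, we get
\begin{equation}\label{e:crease}
\cF_G(u_+)=\int_\Delta H_G(x,u)\,\delta(u(x))\,dx .
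\end{equation}

\begin{lemma}\label{l:exist}
If $\cF_G\ge0$ on convex functions for some $G>\g-1$, then $\Omega_c$ is extremal.
\end{lemma}

\begin{proof}
The vector $\psi$ is proportional to $\Lambda+G$. Hence $H_{\g-1}=tH_G+(1-t)\ell(x)|u|^2$ with $0<t<1$. By \eqref{e:A1}, for $f$ smooth and convex,
$$\cF(f)\ge(1-t)\ell_n\,[\,|u|^2](f)=(1-t)\ell_n\Big(\int_{\partial\Delta}f\,d\sigma-n(n-1)\int_\Delta f\,dx\Big).$$
Let $f$ be basic, and subtract its tangent plane at the barycentre $x_*$. As in \cite{ZZ}, the divergence theorem and convexity give
$$\frac1n\int_{\partial\Delta}f\,d\sigma=\int_\Delta\big((n-1)f+df(x-x_*)\big)dx\ge n\int_\Delta f\,dx .$$
Thus $\cF(f)\ge n(1-t)\ell_n\|f\|$, and Theorem~\ref{t:JY} applies.
\end{proof}

\subsection{Two inequalities for convex functions}
In this subsection and the next, $n\ge3$. We put
$$\tau=\frac4{n+1}\le1,\qquad P=\sum_{j\ge2}x_ju_j^2 .$$

\begin{lemma}\label{l:N}
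Let $a\in\R$, and let
\begin{align*}
N_1&=x_1(P+a^2x_2u_1^2)-\tau a\,\xi_1^2-2a(1-\tau+\tau a)\,\xi_1\xi_2+\tau a^2\xi_2^2,\\
N_2&=x_2P-2\tau\,\xi_1\xi_2-(1-\tau)\,\xi_2^2 .
\end{align*}
Then $[N_1]$ and $[N_2]$ are non-negative on convex functions.
\end{lemma}

\begin{proof}
Let $K=x_2\xi_1-x_1\xi_2$. By \eqref{e:A3} and its analogue with the two indices exchanged,
$$[4\xi_1K]=\tau[\xi_1^2-2\xi_1\xi_2],\qquad [4\xi_2K]=\tau[2\xi_1\xi_2-\xi_2^2].$$
Therefore $[N_i]=[N_i']$, where
\begin{align*}
N_1'&=x_1(P+a^2x_2u_1^2)-2a\xi_1\xi_2-4aK(\xi_1+a\xi_2),\\
N_2'&=x_2P-\xi_2^2-4\xi_2K .
\end{align*}
Put $v=(1,a,0,\dots,0)$ and $m=2ax_2(u_1-u_2)$. Then $x_1m=2aK$ and $m-2u_1v(x)=-2(\xi_1+a\xi_2)$. Using $\sum x_j=1$ and $\sum\xi_j=0$, we find
$$N_1'=x_1\sum_{j=1}^nx_j(u_j-v_ju_1+m)^2\ge0 .$$
Next, $\sum_{j\ge3}x_ju_j^2\ge(\sum_{j\ge3}\xi_j)^2=(\xi_1+\xi_2)^2$. Hence
$$N_2'\ge x_2(\xi_1-\xi_2)^2+4x_1\xi_2^2\ge0 .$$
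\end{proof}

\subsection{The main estimate}

\begin{prop}\label{p:main}
Let $c>\mu_n$. The functional $\cF_G$ is non-negative on convex functions for each of the two values
$$G=\frac{\Lambda(\Lambda-\ell_1)}{2\ell_1},\qquad G=\frac{2\sqrt{\ell_1\ell_2}}{n-1}.$$
\end{prop}

\begin{proof}
Scaling $\ell$ and $G$ by the same factor does not change $\psi$, so we may assume that $\ell_1=1$. Then $0<s_j\le1$ and
\begin{equation}\label{e:psij}
\psi_j=\psi_1\ell_j\,\frac{\Lambda+2}{\Lambda+2\ell_j}.
\end{equation}
The last fraction is at least $1$ and is non-increasing in $\Lambda$.

\smallskip
\emph{Case 1: $\psi_1\le1$.} For $j\ge2$ we have $\Lambda\ge1+\ell_j$. Since $(1-s_j)^3\ge0$, this gives
$$\frac{\psi_j}{s_j}\le\frac{s_j(3+s_j^2)}{1+3s_j^2}\le1 .$$
Also $\ell_j\le s_j$. Thus $\ell(\xi)\psi(\xi)\le(\sum s_j|\xi_j|)^2$, and $H_G\ge0$ by \eqref{e:CS}.

The first value of $G$ always falls under this case. Indeed, \eqref{e:psij} implies $\psi_j(\Lambda+\ell_j)\ge\psi_1\ell_j(\Lambda+1)$, so that
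$$\psi_1\Lambda(\Lambda+1)\le2(\Lambda+G)=\Lambda(\Lambda+1).$$

\emph{Case 2: $\psi_1=1+\delta$ with $\delta>0$.} Now $G=2a/(n-1)\le a$, where $a=s_2$. Set
$$h_j=(1+\delta)s_j+\psi_j/s_j,\qquad\Sigma=\sum_{j\ge2}s_j|\xi_j| .$$
Lemma~\ref{l:ineq} in the appendix shows that
\begin{gather}
2\delta+ah_2\le2G+2a^2(1-\psi_2),\label{e:i}\\
\delta/G+\psi_2\le1,\label{e:ii}\\
h_j^2\le4(1-\delta/G)\quad\text{for }j\ge3.\label{e:iii}
\end{gather}
Define
$$\omega=\frac{\delta}{\tau a},\qquad\omega'=1-\psi_2-\omega .$$
We have $\omega\le(2-\tau)\omega=\delta/G$, so $\omega$ and $\omega'$ lie in $[0,1]$ by \eqref{e:ii}. By Lemma~\ref{l:N}, it is enough to prove that
$$H'=H_G-\omega N_1-\omega'a^2N_2\ge0 .$$

We first bound the terms that depend explicitly on $x$:
\begin{align*}
&\ell(x)|u|^2-\omega x_1(P+a^2x_2u_1^2)-\omega'a^2x_2P\\
&\quad=\xi_1^2+(1-\omega)x_1x_2(u_2^2+a^2u_1^2)+\sum_{j\ge3}x_1x_j\big((1-\omega)u_j^2+\ell_ju_1^2\big)\\
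&\qquad+\Big((1-\omega')a^2x_2+\sum_{j\ge3}\ell_jx_j\Big)P\\
&\quad\ge\xi_1^2+2(1-\omega)a|\xi_1\xi_2|+2\sqrt{1-\omega}\sum_{j\ge3}s_j|\xi_1\xi_j|+(1-\omega')\Sigma^2 .
\end{align*}
Since $2a^2\le\Lambda$, the function $s/(\Lambda+2s^2)$ increases on $[0,a]$. So for $j\ge2$ we have $\psi_j\le\psi_2s_j/a$, as well as $\ell_j\le as_j$. It follows that
$$\ell(\xi)\psi(\xi)\le(1+\delta)\xi_1^2+\sum_{j\ge2}h_js_j\,\xi_1\xi_j+\psi_2\Sigma^2 .$$
We combine the two bounds. The terms in $\xi_1^2$ cancel by the choice of $\omega$, leaving
\begin{align*}
H'\ge{}&\Big(\omega\Sigma^2+\big((1-\tau)\omega'-\tau\omega\big)a^2\xi_2^2\Big)+\sum_{j\ge3}\big(2\sqrt{1-\omega}-h_j\big)s_j|\xi_1\xi_j|\\
&+a\big(2(1-\omega)|\xi_1\xi_2|+\eta\,\xi_1\xi_2\big),
\end{align*}
where $\eta=2\omega(1-\tau)+2\tau a(1-\psi_2)-h_2$. The first term is non-negative because $\Sigma\ge a|\xi_2|$ and $\tau\le1$. The second is non-negative by \eqref{e:iii}.

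It remains to show that $|\eta|\le2(1-\omega)$. By \eqref{e:psij}, $h_2\ge2a$. Together with $(2-\tau)\omega\le1$, this gives $\eta\le2\omega(1-\tau)\le2(1-\omega)$. In the other direction, \eqref{e:i} gives
\begin{align*}
a\big(\eta+2(1-\omega)\big)&=2a-2\delta-ah_2+2\tau a^2(1-\psi_2)\\
&\ge2(a-G)-2(1-\tau)a^2(1-\psi_2)\\
&\ge2a\Big(\frac{n-3}{n-1}-\frac{n-3}{n+1}\Big)\ge0 .\qedhere
\end{align*}
\end{proof}

\subsection{Instability near the boundary of the K\"ahler cone}

\begin{prop}\label{p:unstable}
Suppose that $E$ is not semistable and that $\g-1>G_+(E)$. Then the polarizations with $c$ close enough to $\mu_n$ are not relatively K-polystable.
\end{prop}

\begin{proof}
Let $\gamma_1,\dots,\gamma_N$ be the non-zero $\gamma_i$. Take $c=\mu_n$, so that $\ell=\sum_{i\le N}\gamma_ix_i$, and consider the basic function
$$f=\Big(\varepsilon-\sum_{i\le N}\sqrt{\gamma_i}\,x_i\Big)_+ .$$
Put $V^{-1}=(N+1)!\,(n-N-1)!\,\sqrt{\gamma_1\cdots\gamma_N}$. Integrating in the variables $\sqrt{\gamma_i}\,x_i$, we obtain, for $j\le N$ and $\varepsilon\to0$,
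\begin{align*}
\int_\Delta f\,dx&=V\varepsilon^{N+1}+O(\varepsilon^{N+2}),\\
\int_{x_j=0}\ell f\,d\sigma&=V\varepsilon^{N+1}\sum_{i\ne j}\sqrt{\gamma_i\gamma_j}+O(\varepsilon^{N+2}).
\end{align*}
As $\ell=O(\varepsilon)$ on the support of $f$, the other terms of \eqref{e:F} are $O(\varepsilon^{N+2})$. Hence
$$\cF(f)=2V\varepsilon^{N+1}\big(G_+(E)-(\g-1)+O(\varepsilon)\big),$$
which is negative for small $\varepsilon$. It stays negative when we increase $c$ slightly and replace the coefficients of $f$ by nearby rational numbers. We conclude by Lemma~\ref{l:tc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For any $E$, (d) implies (e) by \cite{SS}, and (e) implies (b), hence (c) by Theorem~\ref{t:AK}. So part (2) follows from Proposition~\ref{p:unstable}.

For part (1), it remains to deduce (d) from (c). The hypothesis $1\le\g-1\le G_-(E)$ forces $n\ge3$. Both values of $G$ in Proposition~\ref{p:main} are strictly increasing in $c$; for the first, note that each ratio $\ell_j/\ell_1$ is non-decreasing. At $c=\mu_n$ the larger of the two is $G_-(E)$. So for every $c>\mu_n$ one of them exceeds $\g-1$, and $\Omega_c$ is extremal by Lemma~\ref{l:exist}.

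Finally, $G_\pm(E)=\sqrt{\gamma_1\gamma_2}$ if $n=3$. If $E$ has two slopes and the smaller has multiplicity $N$, then $G_\pm(E)=N(N-1)\gamma_1/2$.
\end{proof}

\begin{rem}
In rank $4$, one cannot replace $G_-$ by $G_+$ in part (1). Take $c=\mu_n$ and, after scaling, $\ell=(1,a^2,a^2,0)$ with $a\to0$ and $G=O(a)$. By \eqref{e:psi}, $\psi=(1+G,0,0,0)+O(a^2)$. For the crease along $x_1=q=O(a)$, normalized by $u_1=1$, the mean of $H_G$ in \eqref{e:crease} is $q(q^2-Gq+\frac23a^2)+O(a^4)$. This is negative for $G=\frac74a$ and $q=G/2$, whereas $G_+=2a+a^2$.
\end{rem}

\subsection{Proof of Corollary~\ref{cor}}
By \cite{SS}, we only need to show that a relatively K-polystable polarization is extremal. By Theorem~\ref{t:AK}, $E$ is then a sum of stable bundles. If it has a single slope, then $\ell(\xi)=0$ and Lemma~\ref{l:exist} applies.

Suppose that $E$ has two slopes. The following is the argument of \cite{ACGT08} and \cite[Corollary 1]{AK} in our notation. Let $I=\{i:\ell_i=\ell_1\}$ and $\xi_I=\sum_{i\in I}\xi_i$. For $G=\g-1$ we have
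$$\ell(\xi)\psi(\xi)=\vartheta\,\xi_I^2,\qquad\vartheta=(\ell_1-\ell_n)(\psi_1-\psi_n)\in\Q .$$
By \eqref{e:CS}, $H_G\ge\big((s_1+s_n)^2-\vartheta\big)\xi_I^2$. Equality holds for the vector $u$ with entries $s_1$ on $I$ and $-s_n$ elsewhere.

If $\vartheta>(s_1+s_n)^2$, then $\cF(u_+)<0$ by \eqref{e:crease}, and the same is true of a nearby rational basic crease. If $\vartheta=(s_1+s_n)^2$, then $s_1s_n\in\Q$, so $s_1u_+$ is rational and $\cF(s_1u_+)=0$. Both cases are excluded by Lemma~\ref{l:tc}. Hence $\vartheta<(s_1+s_n)^2$. This persists for slightly larger $G$, and Lemma~\ref{l:exist} applies.

Suppose finally that $E$ has at least three slopes. Then $\gamma_2>0$ is the difference of the slopes of two Harder--Narasimhan quotients, whose ranks satisfy $r+r'\le n-1$. Therefore
$$\gamma_2\ge\frac1{rr'}\ge\frac4{(n-1)^2}.$$
The hypothesis on $\gamma_1=\mu_n-\mu_1$ now gives $2\sqrt{\gamma_1\gamma_2}/(n-1)\ge\g-1$, and Theorem~\ref{t:main} applies. For $\g=2$ and $n=3$ this hypothesis is automatic, since the three slopes are distinct integers. Slopes have denominators at most $n$, so up to twisting there are only finitely many types with $\mu_n-\mu_1$ below a given bound. \qed

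\section{Proof of Theorem~\ref{t:kahler}}\label{s:kahler}

Following \cite[Section 2.2]{De}, a class is \emph{K\"ahler relatively K-polystable} if $\DF\ge0$ for every $\T$-invariant K\"ahler test configuration, with equality only when the component of the $\C^\times$ action orthogonal to $\T$ has zero $L^2$-norm. The polarization of such a configuration may be irrational, but its $\C^\times$ action is integral. The example of \cite{ACGT08}, over a base of higher dimension, has a crease in an irrational \emph{position}, which these configurations detect. We shall find a crease with an irrational \emph{direction}.

Throughout this section, $E=L_1\oplus L_2\oplus L_3$ with degrees $-\gamma_1<-\gamma_2<0$.

\subsection{Constructing the class}

\begin{prop}\label{p:class}
There are integers $\gamma_1>\gamma_2>0$ such that, for a set of genera of density one, some $c>0$ has the following properties.
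\begin{enumerate}
\item $\cF\ge0$ on convex functions, and $\cF$ vanishes on some crease.
\item If $f$ is convex and piecewise affine with rational slopes, and $\cF(f)=0$, then $f$ is affine.
\end{enumerate}
\end{prop}

\begin{proof}
Put $r=\gamma_2/\gamma_1$ and $\varepsilon=\gamma_1/c$. Proposition~\ref{p:formula} gives
\begin{equation}\label{e:H3}
c^{-1}H_{\g-1}=(1+\varepsilon x_1+\varepsilon rx_2)|u|^2-\theta\,(\xi_1+r\xi_2)(\xi_1+r'\xi_2),
\end{equation}
where $\theta=\varepsilon(\psi_1-\psi_3)$, and $r'=r(\Lambda+2\ell_1)/(\Lambda+2\ell_2)\in\Q(r,\varepsilon)$ equals $r$ at $\varepsilon=0$. By \eqref{e:psi},
\begin{equation}\label{e:genus}
\frac{\g-1}{\gamma_1}=\frac{e(r,\varepsilon)\,\theta}{\varepsilon^3}-\frac{3+\varepsilon+\varepsilon r}{\varepsilon},
\end{equation}
where $e\in\Q(r,\varepsilon)$ and $e(r,0)=10$. We regard $(r,\varepsilon,\theta)$ as free parameters close to $(1,0,4)$.

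\smallskip
\emph{Step 1: creases.} Up to scale and affine functions, every crease is $u_+$ with $u=x_k-t_ix_i-t_jx_j$. Here $\{i,j,k\}=\{1,2,3\}$, and $t_i,t_j\ge0$ are not both zero. Put $q_i=t_i/(1+t_i)$. In barycentric coordinates $Y_i,Y_j$ on the segment $u=0$, we have
$$\xi_i=-q_iY_i,\qquad\xi_j=-q_jY_j,\qquad|u|^2=t_iY_i+t_jY_j .$$
Let $\Phi_k(q)$ be the mean of \eqref{e:H3} over this segment. By \eqref{e:crease}, it has the sign of $\cF(u_+)$. It is a rational function over $\Q$ of $q$ and the parameters, and $\Phi_k\ge\frac13(t_i+t_j)-O(|q|^2)$ uniformly. So $\Phi_k>0$ outside a fixed compact subset of $[0,1)^2\setminus\{0\}$. For $\varepsilon=0$,
\begin{equation}\label{e:Phi}
6\Phi_3=3(t_1+t_2)-2\theta(q_1^2+rq_1q_2+r^2q_2^2).
\end{equation}

At $(1,0,4)$, the form \eqref{e:H3} is $|u|^2-4\xi_3^2\ge(\sum|\xi_i|)^2-4\xi_3^2\ge0$. At an interior point it vanishes only for $u$ proportional to $(-1,-1,1)$. So the only zero of the $\Phi_k$ is $k=3$, $q=(\frac12,\frac12)$. There $\partial_\theta\Phi_3<0$, and $6\Phi_3$ has the positive definite Hessian $\left(\begin{smallmatrix}32&-8\\-8&32\end{smallmatrix}\right)$.

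The implicit function theorem now solves $\Phi_3=0$, $d_q\Phi_3=0$ by analytic functions $\theta(r,\varepsilon)$ and $q(r,\varepsilon)$, algebraic over $\Q(r,\varepsilon)$. For this $\theta$, by compactness and non-degeneracy, $\cF$ is positive on all creases except
$$f_0=\big(1-y(x_1+\rho x_2)\big)_+,\qquad y=1+t_1,\quad\rho y=1+t_2,$$
on which it vanishes.

\smallskip
\emph{Step 2: convex functions.} We use the envelope argument of Donaldson \cite{Do} and Wang--Zhou \cite{WZ}. Write $\cF(f)=\int_{\partial\Delta}\ell f\,d\sigma-c\int_\Delta wf\,dx$. By \eqref{e:A1} and \eqref{e:A2}, $w$ is continuous in $(r,\varepsilon,\theta)$, and at $(1,0,4)$ it equals $14-64x_3+80x_3^2>0$. So $w>0$ on $\Delta$ for nearby parameters.

Let $f$ be convex and piecewise affine, and let $\tilde f\ge f$ be the largest convex function with the same boundary values. Its domains of linearity are polygons with vertices on $\partial\Delta$. So $\tilde f$ is an affine function plus a non-negative combination of creases, and
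$$\cF(f)=\cF(\tilde f)+c\int_\Delta w(\tilde f-f)\,dx\ge0 .$$
Equality forces $f$ to be an affine function plus a multiple of $f_0$. This proves (1), and it proves (2) whenever $\rho\notin\Q$.

\smallskip
\emph{Step 3: irrationality.} We use Hilbert's irreducibility theorem \cite[Chapter 3]{Se} in the following form. Suppose that an analytic function on an interval is algebraic over $\Q(z)$ but does not belong to $\Q(z)$. Then the rational $z$ at which it takes a rational value have dense complement in $\Q$, and the integers among them have density zero.

At $\varepsilon=0$, \eqref{e:Phi} gives $t_1^2+t_2^2=t_1+t_2$ and $\rho^2(2q_1+rq_2)=r(q_1+2rq_2)$. These equations read $(1+\rho^2)y^2-3(1+\rho)y+4=0$ and $yD=N$, with
$$D=\rho\big((2+r)\rho^2-r(1+2r)\big),\qquad N=2\rho^3+r\rho^2-r\rho-2r^2 .$$
Thus $\rho(r,0)$ is a root of
$$(1+\rho^2)N^2-3(1+\rho)ND+4D^2\in\Q[r][\rho],$$
which has leading coefficient $4$ and constant term $4r^4$. If $\rho(r,0)$ were in $\Q(r)$, it would be a polynomial dividing $r^4$ and equal to $1$ at $r=1$, hence a power of $r$. But differentiating $yD=N$ at $r=\rho=1$, $y=2$ gives $2(6\rho'-4)=7\rho'-4$. So $\rho'=4/5$, which is not an integer.

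We can therefore fix a rational $r=\gamma_2/\gamma_1<1$, close to $1$, with $\rho(r,0)\notin\Q$. With $\theta=\theta(r,\varepsilon)$, equation \eqref{e:genus} determines $\varepsilon\sim(40\gamma_1/\g)^{1/3}$ as an algebraic function of large $\g$. Then $\rho$ is algebraic over $\Q(\g)$. It is not in $\Q(\g)$, because its limit at infinity is irrational. So $\rho\notin\Q$ for a set of integers $\g$ of density one.
\end{proof}

Since $c$ grows like $\g^{1/3}$, Hilbert's theorem also shows that $c\notin\Q$ for almost all $\g$.

\subsection{K\"ahler test configurations}
Fix a class $\Omega_c$ as in Proposition~\ref{p:class}. It is not extremal, by (1) and Theorem~\ref{t:JY}. To prove that it is K\"ahler relatively K-polystable, we describe test configurations by concave functions, as is usual for torus actions of complexity one (compare \cite{IS}).

A $\T$-invariant K\"ahler test configuration is dominated by a smooth equivariant blow-up $\mathcal Y$ of $M\times\PP^1$ with centres over $0$. The pull-back of its class is relatively nef and has the form $\Omega_c+2\pi[D]$, with $D$ a real divisor supported on the central fibre. It is therefore a limit of rational relatively ample classes of the same form. The Donaldson--Futaki invariant is an intersection number on $\mathcal Y$, and the inner products of the actions are integrals of equivariant classes over the central fibre. So $\DF$ and the norm are continuous in $(c,D)$. For rational relatively ample classes they agree with the algebraic invariants \cite[Section 2]{De}.

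\smallskip
We first suppose that the class is rational and relatively ample. By \cite[Section 5]{BHJ}, the filtration of $H^0(M,\cL^k)$ by the weights of the configuration is
$$F^\nu=\{s:\ v_Y(s)+ka_Y\ge\nu\text{ for all }Y\}.$$
Here $Y$ runs over the components of the central fibre, $v_Y$ is the associated $\Q$-valued valuation on $M$, and $a_Y$ is linear in $D$. The restriction of $v_Y$ to $\C(C)$ is $b_Y\operatorname{ord}_{p_Y}$ for some $b_Y\ge0$ and $p_Y\in C$. For the strict transform of $M\times\{0\}$ we have $b_Y=0$.

A section of $\T$-weight $kx$ is a monomial in the fibre coordinates times a section $\phi$ of a line bundle of degree $k\ell(x)$ on $C$. It lies in $F^{kt}$ exactly when
$$b_Y\operatorname{ord}_{p_Y}\phi\ge k\big(t-\lambda_Y(x)\big)\quad\text{for all }Y,$$
where $\lambda_Y-a_Y$ is a rational linear form independent of $(c,D)$. For $y\ge0$, define
\begin{align*}
h(x,t)&=\sum_{p}\ \max_{p_Y=p,\ b_Y>0}\frac{(t-\lambda_Y(x))_+}{b_Y},\\
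B(x,y)&=\max\{t:\ h(x,t)\le y,\ \ t\le\lambda_Y(x)\text{ whenever }b_Y=0\}.
\end{align*}
The function $B$ is concave, piecewise affine and non-decreasing in $y$, with $B(x,0)=\min_Y\lambda_Y(x)$. Put
$$f(x)=-\int_0^1B(x,z\ell(x))\,dz,\qquad B_1(x)=B(x,\ell(x)).$$
Then $f$ is convex and $f+B_1\ge0$.

Let $\nu_0\le\dots\le\nu_{d-1}$ be the weights on the space of sections of $\T$-weight $kx$, where $d=k\ell(x)+1-\g$. In this space, $F^{\nu_j}$ has dimension at least $d-j$, and it consists of the sections vanishing on a divisor of degree at least $kh(x,\nu_j/k)$. A line bundle with more than $\g$ independent sections is non-special. So for $j<d-\g$, Riemann--Roch shows that this divisor has degree at most $j$, whence
$$\nu_j\le kB(x,j/k).$$
For the last $\g$ indices we have $\nu_j\le kB_1(x)\le kB(x,j/k)+O(1)$. Conversely, for $t\le B_1(x)$, membership of $F^{kt}$ imposes at most $kh(x,t)+O(1)$ conditions, and none if $t\le B(x,0)$. Hence $\nu_j=kB(x,j/k)+O(1)$ for all $j$, uniformly in $x$. In particular, \eqref{e:DF} applies with this $f$, and the squared norm of the component orthogonal to $\T$ is a positive multiple of
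\begin{equation}\label{e:norm}
\min_{\lambda\text{ affine}}\int_\Delta\int_0^{\ell(x)}\big(B(x,y)-\lambda(x)\big)^2\,dy\,dx .
\end{equation}

By concavity, $\frac12\big(B(x,0)+B_1(x)\big)\le-f(x)$. Summing the upper bounds for $\nu_j$ by the trapezoid rule therefore gives
$$-\sum_j\nu_j\ge k^2\ell f+k(1-\g)f+k\,\g\,(f+B_1)-O(1).$$
We sum over $x\in\Delta_k$ and use \eqref{e:EM} and \eqref{e:DF} to obtain
\begin{equation}\label{e:lower}
2\DF\ge\cF(f)+2\g\int_\Delta(f+B_1)\,dx .
\end{equation}

\smallskip
The function $B$ depends continuously on $D$, so \eqref{e:norm} and \eqref{e:lower} extend to the limit class. By Proposition~\ref{p:class}(1), $\DF\ge0$. If $\DF=0$, then $\cF(f)=0$ and $f+B_1=0$. The second equality means that $B(x,y)$ is independent of $y\in[0,\ell(x)]$. Hence $f=-\min_Y\lambda_Y$, which has rational slopes. By Proposition~\ref{p:class}(2), $f$ is affine, so \eqref{e:norm} vanishes. This proves Theorem~\ref{t:kahler}. \qed

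\section{Appendix}\label{s:app}

\subsection{Integration by parts on the simplex}

\begin{lemma}
Let $f$ be smooth on $\Delta$, let $\ell\in\R^n$ be arbitrary and let $\Lambda=\sum\ell_i$. Then
\begin{align}
[\ell(x)|u|^2](f)&=\int_{\partial\Delta}\ell f\,d\sigma-\int_\Delta\big(n(n+1)\ell-2\Lambda\big)f\,dx,\label{e:A1}\\
[\xi_i\xi_j](f)&=\int_\Delta\Big((n+1)(n+2)x_ix_j-(n+1)(x_i+x_j)+1\label{e:A2}\\
&\hspace{3.5cm}+\delta_{ij}\big(1-2(n+1)x_i\big)\Big)f\,dx,\notag\\
[\xi_1^2-2\xi_1\xi_2]&=(n+1)\,[x_2\xi_1^2-x_1\xi_1\xi_2].\label{e:A3}
\end{align}
\end{lemma}

\begin{proof}
Put $S=\sum x_i$. If $F$ is homogeneous of degree $d\ge0$, then
$$\int_{\R^n_{\ge0}}Fe^{-S}=(n+d-1)!\int_\Delta F\,dx,$$
and the same holds on each facet with $n-1$ in place of $n$. We integrate by parts on the orthant and convert each homogeneous term by this rule. We have
\begin{align*}
\sum_j\partial_j^2(\ell x_je^{-S})&=\big(2\Lambda-2(n+1)\ell+S\ell\big)e^{-S},\\
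\partial_i\partial_j(x_ix_je^{-S})&=\big((x_i-1)(x_j-1)+\delta_{ij}(1-2x_i)\big)e^{-S}.
\end{align*}
In the first case there is a boundary term $\ell fe^{-S}$ on each facet, and in the second there is none. This gives \eqref{e:A1} and \eqref{e:A2}. For \eqref{e:A3}, we integrate $x_1^2x_2\,(\partial_1^2\partial_2f)\,e^{-S}$ by parts, once in $x_2$ and once in $x_1$. Comparing the results gives
$$\int(x_2-1)\,x_1^2\,(\partial_1^2f)\,e^{-S}=\int(x_1-2)\,x_1x_2\,(\partial_1\partial_2f)\,e^{-S},$$
which is \eqref{e:A3}.
\end{proof}

\subsection{Three inequalities for $\psi$}

\begin{lemma}\label{l:ineq}
Suppose that $\ell_1=1$, $\ell_2=a^2$, $0<G\le a$ and $\psi_1=1+\delta>1$. Then \eqref{e:i}, \eqref{e:ii} and \eqref{e:iii} hold.
\end{lemma}

\begin{proof}
By \eqref{e:psij}, $\psi_j(\Lambda+\ell_j)=(1+\delta)\ell_j\phi_j$, where
$$\phi_j=\frac{(\Lambda+2)(\Lambda+\ell_j)}{\Lambda+2\ell_j}.$$
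So \eqref{e:psi} becomes
\begin{equation}\label{e:E}
2G=2\delta+\sum_{j\ge2}\ell_j\big((1+\delta)\phi_j-1+\delta\big).
\end{equation}
The quantity $\phi_j$ increases with $\Lambda$, and $\Lambda\ge1+\ell_j$ for $j\ge2$. Hence
\begin{equation}\label{e:phi}
\phi_j\ge\frac{(3+\ell_j)(1+2\ell_j)}{1+3\ell_j}=\frac{25}9+\frac{2(1-3\ell_j)^2}{9(1+3\ell_j)} .
\end{equation}
All the terms in \eqref{e:E} are thus positive, and $\delta\le G\le1$.

\smallskip
Keeping only $j=2$ in \eqref{e:E} and using $\Lambda\ge1+a^2$, we get
$$2G\ge2\delta+(1+2a^2)\psi_2-(1-\delta)a^2 .$$
This is \eqref{e:i}, since $ah_2=(1+\delta)a^2+\psi_2$.

\smallskip
Let $R=(1+a^2)(1+4a^2+a^4)$. Keeping only $j=2$ again and inserting \eqref{e:phi}, we get
$$R\,\delta\le(1+3a^2)G-a^2(1+a^2)^2 .$$
Since $G\le a$, it follows that
$$R\,\delta/G\le1+3a^2-a(1+a^2)^2,\qquad R(1+\delta)\le(1+a+a^2)(1+3a^2).$$
By \eqref{e:psij}, $\psi_2\le(1+\delta)a^2(3+a^2)/(1+3a^2)$. Therefore
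\begin{align*}
R\,(\delta/G+\psi_2)&\le1+3a^2-a(1+a^2)^2+a^2(3+a^2)(1+a+a^2)\\
&=R-a(1+a)(1-a)^2,
\end{align*}
which proves \eqref{e:ii}.

\smallskip
Finally, let $j\ge3$, and keep the terms of index $2$ and $j$ in \eqref{e:E}. Using $\phi_2,\phi_j\ge25/9$ and $a^2+\ell_j\ge2as_j\ge2Gs_j$, we obtain
$$1-\frac\delta G\ge\frac{16+34\delta}9\,s_j .$$
As $\Lambda\ge1+2\ell_j$, \eqref{e:psij} gives $h_j\le2(1+\delta)s_j(2+3\ell_j)/(1+4\ell_j)$. Now $(2+3\ell_j)^2\le5(1+4\ell_j)$ and $4s_j\le1+4\ell_j$, while $(1+\delta)^2\le1+3\delta$. Hence
$$\frac{h_j^2}4\le\frac54(1+3\delta)s_j\le\frac{16+34\delta}9\,s_j,$$
and \eqref{e:iii} follows.
\end{proof}

\end{document}
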